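# A short proof of maximal regularity for degenerate operators on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metafune, Negro and Spina proved that $y^\alpha(D_{yy}+\frac cyD_y)-V$, with $V\ge0$, generates an analytic semigroup with maximal regularity on power-weighted $L^p$ spaces, with Gaussian bounds and $\mathcal R$-bounds uniform in $V$. We give a short, self-contained proof. The kernel bound is obtained directly at complex times by testing the equation against two functions. The $\mathcal R$-bounds follow from Hardy's inequality and the unweighted scalar maximal theorem.

## 1. The theorem

Write $L^p_m=L^p((0,\infty),y^m\,dy)$, $C_c=C_c((0,\infty))$ and $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. Fix $\alpha<2$ and $c>\alpha-1$. Let $\mathcal V$ be the set of functions $V\ge0$ that are integrable on compact subsets of $(0,\infty)$. For $V\in\mathcal V$ put
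$$
\mathfrak a(u,v)=\int_0^\infty\big(y^\alpha u'\bar v'+Vu\bar v\big)\,y^{c-\alpha}\,dy .
$$
The domain $\mathcal F$ consists of the locally absolutely continuous $u\in L^2_{c-\alpha}$ with $\mathfrak a(u,u)<\infty$. This form is closed and densely defined, so it defines a self-adjoint operator $H=H_{\alpha,V}\ge0$ in $L^2_{c-\alpha}$. In the notation of [1], $-H=y^\alpha B^n-V$, where $B^n$ is $B=D_{yy}+\frac cyD_y$ with the Neumann condition.

With $\sigma=1-\alpha/2$ and $\kappa>0$, define
$$
S(t)f(y)=t^{-1/2}\int_0^\infty\Big(\frac{\rho}{t^{1/(2-\alpha)}}\wedge1\Big)^{c-\alpha/2}\exp\Big(-\frac{|y^\sigma-\rho^\sigma|^2}{\kappa t}\Big)f(\rho)\,\rho^{-\alpha/2}\,d\rho .
$$
Recall that a family of operators on an $L^p$ space is $\mathcal R$-bounded if and only if
$$
\Big\|\Big(\sum|T_jf_j|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p\tag{1}
$$
for all finite choices of members $T_j$ and functions $f_j$.

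**Theorem.** *Let $1<p<\infty$ and $0<\frac{m+1}p<c+1-\alpha$. For every $V\in\mathcal V$, the semigroup $e^{-zH}$ extends to a bounded analytic $C_0$-semigroup of angle $\pi/2$ on $L^p_m$. It consists of integral operators and has maximal regularity. Denote its generator by $-A_V$. For every $\varepsilon\in(0,\pi/2)$ the following hold.*

*(i) There are $C,\kappa$, depending only on $\alpha,c,\varepsilon$, such that*
$$|e^{-zA_V}f|\le C\,S(|z|)|f|\qquad(f\in L^p_m,\ z\in\Sigma_{\pi/2-\varepsilon},\ V\in\mathcal V).$$

*(ii) The following two families are $\mathcal R$-bounded on $L^p_m$:*
$$
\{e^{-zA_V}:z\in\Sigma_{\pi/2-\varepsilon},\ V\in\mathcal V\},\qquad
\{\lambda(\lambda+A_V)^{-1}:\lambda\in\Sigma_{\pi-\varepsilon},\ V\in\mathcal V\}.
$$

This is the main result of Metafune, Negro and Spina [1, Theorem 7.2]. They also assume that $Vy^{c-\alpha}$ is integrable near $0$, which we do not need. Our formula for $S(t)$ corrects a sign misprint; see the remark after Section 4.

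### Previous work

The only earlier proof I know is that of [1]. It has four main ingredients:

1. The explicit heat kernel of $B^n$, estimated through Bessel function asymptotics [2].
2. Ouhabaz's domination criterion, which transfers this estimate to $V\ge0$ at real times.
3. The Phragmén–Lindelöf theory of Coulhon and Sikora [3] on doubling spaces, adapted to kernels not known to be continuous, which gives complex times.
4. The $\mathcal R$-boundedness of $S(t)$ [2, Theorem 7.7], proved with Muckenhoupt weights, reverse Hölder classes and extrapolation.

Later, Negro and Spina [4] obtained kernel bounds without explicit formulas for related half-space operators with no potential. They use Davies' method with weighted Gagliardo–Nirenberg inequalities, treating $c\ge0$ and $c<0$ separately. For $-\Delta+V$ on Euclidean space, Ouhabaz [5] recently proved $\mathcal R$-bounds uniform in $V$ by means of vector-valued singular integrals.

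### What is new

The contribution is the proof, which uses none of the ingredients 1–4 and no result from [1] or [2]. Its key step is Lemma 2. Near $y=0$, one integration of Kato's inequality shows that $u$ is less singular than $Hu$ by a power of $y$, whatever $V$ is. So finitely many $L^2$ norms of the functions $H^ku$ control $u$ pointwise. For $u=e^{-zH}f$ these norms are as easy to estimate at complex times as at real times.

The individual devices are classical. Exponential weights are due to Davies [6], and the test function in Lemma 2 to Kato [7]. Passing from $L^2$ bounds for powers of an operator to kernel bounds is in the spirit of Cheeger, Gromov and Taylor [8]. The splitting in Lemma 3 follows Muckenhoupt–Stein [9] and Betancor–Harboure–Nowak–Viviani [10]. The duality argument there is of Fefferman–Stein type [11]. The final semigroup arguments are standard, as in [1].

Besides basic form and semigroup theory, we use three general facts.

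* **Dunford–Pettis.** A bounded operator $L^1(\mu)\to L^\infty(\mu)$ has an integral kernel bounded by its norm.
* **Hardy–Littlewood.** Let $\mathcal G$ be the set of even probability densities on $\mathbb R$ that are nonincreasing on $(0,\infty)$. Then $\Phi*|h|\le Mh$ for $\Phi\in\mathcal G$, and the maximal operator $M$ is bounded on $L^r(\mathbb R)$ for $1<r\le\infty$.
* **Weis [12].** A bounded analytic semigroup $e^{-tA}$ on $L^p$, $1<p<\infty$, has maximal regularity if $\{\lambda(\lambda+A)^{-1}:\lambda\in\Sigma_\theta\}$ is $\mathcal R$-bounded for some $\theta>\pi/2$. As in [1], this is used only to deduce maximal regularity from (ii).

An appendix, not needed for the Theorem, also recovers the domain characterization [1, Theorem 8.5].

## 2. Reduction to $\alpha=0$

Substitute $x=y^\sigma$, and set
$$\tilde c+1=\frac{c+1-\alpha}{\sigma},\qquad \tilde m+1=\frac{m+1}{\sigma},\qquad \tilde V(x)=\sigma^{-2}V(y).$$
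Then
$$y^{c-\alpha}dy=\sigma^{-1}x^{\tilde c}dx,\qquad y^mdy=\sigma^{-1}x^{\tilde m}dx,\qquad y^\alpha|D_yu|^2=\sigma^2|D_xu|^2 .$$
So $H$ becomes $\sigma^2H_{0,\tilde V}$ with parameter $\tilde c$, and the hypothesis becomes $0<(\tilde m+1)/p<\tilde c+1$. Also, $S(t)$ becomes $\sigma^{-1}$ times the operator $S(t)$ with parameters $(0,\tilde c)$. The time factor $\sigma^2$ affects only $C$ and $\kappa$.

We may therefore assume $\alpha=0$. Put
$$d=c+1>0,\qquad \mu=y^c\,dy,\qquad \omega(y)=(1\vee y)^{c/2}.$$
The norm and inner product of $L^2(\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The kernel of $S(t)$ with respect to $d\rho$ is now
$$
K_t(y,\rho)=t^{-1/2}\Big(\frac\rho{\sqrt t}\wedge1\Big)^c e^{-(y-\rho)^2/(\kappa t)}.
$$

## 3. The kernel bound

In this section the positive constants $C,b,\kappa$ depend only on $c$ and $\varepsilon$, and may change from line to line. We use the weights
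$$w=e^\phi,\qquad \phi(y)=s\min(y,R),\qquad s\in\mathbb R,\ R>0 .$$
Multiplication by $w$ preserves $\mathcal F$, and $|\phi'|\le|s|$.

**Lemma 1.** *For $u\in D(H)$,*
$$\|(wu)'\|\le(1+|s|)\|wu\|+\|wHu\|.\tag{2}$$
*For $f\in L^2(\mu)$, $k\ge0$, and $z\in\Sigma_{\pi/2-\varepsilon}$ with $|z|=\frac12$,*
$$\|wH^ke^{-zH}f\|\le C_k\,e^{bs^2}\|wf\|.\tag{3}$$

*Proof.* Put $v=wu$. Since $u'\,\overline{(w^2u)'}=(v'-\phi'v)\overline{(v'+\phi'v)}$,
$$
\langle wHu,v\rangle=\mathfrak a(u,w^2u)=\|v'\|^2+\|V^{1/2}v\|^2-\|\phi'v\|^2+2i\operatorname{Im}\langle v',\phi'v\rangle .
$$
The real part gives (2). For $\operatorname{Re}\zeta>0$, the same identity and minimization over $\|v'\|$ give
$$
\begin{aligned}
\operatorname{Re}\big(\zeta\langle wHu,v\rangle\big)
&\ge(\operatorname{Re}\zeta)\big(\|v'\|^2-s^2\|v\|^2\big)-2|s|\,|\operatorname{Im}\zeta|\,\|v'\|\,\|v\|\\
&\ge-\frac{s^2|\zeta|^2}{\operatorname{Re}\zeta}\|v\|^2 .
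\end{aligned}
$$
For $u=e^{-t\zeta H}f$, the left side equals $-\frac12\partial_t\|v\|^2$. Gronwall's inequality yields
$$\|we^{-\zeta H}f\|\le \exp\big(s^2|\zeta|^2/\operatorname{Re}\zeta\big)\,\|wf\|.$$
Since $H^ke^{-zH}=(-\partial_z)^ke^{-zH}$, Cauchy's estimate on the circle $|\zeta-z|=\frac12\operatorname{Re}z$ gives (3). ∎

**Lemma 2.** *Let $N=\lceil d/2\rceil$ and $u\in D(H^{N+1})$. Then*
$$\|\omega wu\|_\infty\le Ce^{3|s|}E,\qquad\text{where } E=\sum_{k=0}^{N+1}\|wH^ku\|.$$

*Proof.* For $v\in\mathcal F$, integrating $(x^c|v(x)|^2)'$ over $(y,\infty)$ gives
$$y^c|v(y)|^2\le2\|v\|\,\|v'\|+|c|\,y^{-1}\|v\|^2 .$$
There is no term at infinity, because $x^c|v|^2$ is integrable. Taking $v=wH^ku$ and using (2), we get
$$
y^{c/2}(y\wedge1)^{1/2}\,w(y)\,|H^ku(y)|\le Ce^{|s|}E\qquad(y>0,\ 0\le k\le N).\tag{4}
$$
For $y\ge1$, the case $k=0$ is the desired bound.

On $(0,1]$ we have $e^{-|s|}\le w\le e^{|s|}$. With the notation $[g]_\gamma=\sup_{0<y\le1}y^\gamma|g(y)|$, estimate (4) gives
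$$[H^ku]_{d/2}\le Ce^{2|s|}E\qquad(0\le k\le N).$$
It suffices to prove that
$$
[g]_{(\gamma-1)^+}\le|g(1)|+\tfrac2d\,[Hg]_\gamma\qquad(g\in D(H^2),\ 0\le\gamma\le d/2).\tag{5}
$$
Indeed, apply (5) successively to $g=H^{N-1}u,\dots,Hu,u$, starting from $\gamma=d/2$. After these $N$ steps we have $[u]_0\le Ce^{2|s|}E$, as required.

To prove (5), let $\delta>0$ and $g_\delta=(|g|^2+\delta^2)^{1/2}$. Then $g_\delta'=\operatorname{Re}(g'\bar g)/g_\delta$, so $|g_\delta'|\le|g'|$. Let $\eta$ equal $1$ on $(0,x]$, equal $0$ on $[x+h,\infty)$, and be linear in between. Then $\eta g/g_\delta\in\mathcal F$, and
$$
\begin{aligned}
\int\eta|Hg|\,d\mu\ \ge\ \operatorname{Re}\mathfrak a\Big(g,\frac{\eta g}{g_\delta}\Big)
&=\int\Big(\eta'g_\delta'+\eta\,\frac{|g'|^2-(g_\delta')^2+V|g|^2}{g_\delta}\Big)d\mu\\
&\ge\int\eta'g_\delta'\,d\mu .
\end{aligned}
$$
Letting $h\to0$, we obtain for almost every $x\in(0,1)$
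$$
-g_\delta'(x)\le x^{-c}\int_0^x|Hg|\,d\mu\le\tfrac2d\,[Hg]_\gamma\,x^{1-\gamma}.
$$
Integrate over $[y,1]$, where $x^{1-\gamma}\le y^{-(\gamma-1)^+}$, and let $\delta\to0$. This gives (5). ∎

**Proposition.** *For $z\in\Sigma_{\pi/2-\varepsilon}$ there is a kernel $k_z$ with $|k_z|\le CK_{|z|}$ such that*
$$e^{-zH}f(y)=\int_0^\infty k_z(y,\rho)f(\rho)\,d\rho\qquad(f\in C_c).$$

*Proof.* The dilation $f\mapsto f(r\,\cdot)$ turns $r^2H$ into the operator with potential $r^2V(r\,\cdot)\in\mathcal V$, and turns $S(r^2)$ into $S(1)$. Our constants do not depend on $V$, so we may assume $|z|=1$.

Lemmas 1 and 2 give
$$\|\omega w\,e^{-zH/2}\,w^{-1}\|_{L^2(\mu)\to L^\infty}\le Ce^{bs^2}.$$
Replacing $(z,s)$ by $(\bar z,-s)$ and taking adjoints gives the same bound for $w\,e^{-zH/2}\,w^{-1}\omega$ from $L^1(\mu)$ to $L^2(\mu)$. Compose the two operators and apply the Dunford–Pettis theorem. It follows that $e^{-zH}$ has a kernel, necessarily independent of $w$, such that
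$$
|k_z(y,\rho)|\le\frac{C\rho^c}{\omega(y)\omega(\rho)}\,e^{2bs^2-\phi(y)+\phi(\rho)}\quad\text{a.e.}
$$
Outside one null set this holds for all rational $s$ and $R$. Let $R\to\infty$ and then $s\to(y-\rho)/(4b)$. The exponential becomes $e^{-(y-\rho)^2/(8b)}$. Finally,
$$
\frac{\rho^c}{\omega(y)\omega(\rho)}=(\rho\wedge1)^c\,\frac{\omega(\rho)}{\omega(y)}\le(\rho\wedge1)^c\,(1+|y-\rho|)^{|c|/2}.
$$
The last factor is absorbed by taking $\kappa=16b$. ∎

## 4. Square functions and the end of the proof

Constants may now also depend on $p$ and $m$. Put $q=(m+1)/p$, so that $0<q<d$. Minkowski's inequality gives Hardy's inequality in the form
$$
\Big\|\int_0^\infty\psi(\tau)f(\tau\,\cdot)\,d\tau\Big\|_{L^p_m}\le\|f\|_{L^p_m}\int_0^\infty|\psi(\tau)|\,\tau^{-q}\,d\tau.\tag{6}
$$
In particular,
$$Pf(y)=\int_0^\infty\frac{\rho^cf(\rho)}{(y\vee\rho)^{d}}\,d\rho$$
is bounded on $L^p_m$, with norm at most $\frac1q+\frac1{d-q}$. For $\Phi\in\mathcal G$ define
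$$
Q_\Phi f=Pf+y^{-m/p}\,\Phi*(y^{m/p}f),
$$
where functions are extended by zero to $\mathbb R$. Let $G_t\in\mathcal G$ be the Gaussian $G_t(x)=(\pi\kappa t)^{-1/2}e^{-x^2/(\kappa t)}$.

**Lemma 3.** *The family $\{Q_\Phi:\Phi\in\mathcal G\}$ is $\mathcal R$-bounded on $L^p_m$, and $S(t)|f|\le C\,Q_{G_t}|f|$ for all $t>0$.*

*Proof.* The operator $P$ satisfies (1), since Minkowski's inequality gives
$$\Big(\sum|Pf_j|^2\Big)^{1/2}\le P\Big[\Big(\sum|f_j|^2\Big)^{1/2}\Big].$$
Multiplication by $y^{m/p}$ is an isometry from $L^p_m$ into $L^p(\mathbb R)$. So it remains to prove (1) for convolutions with $\Phi_j\in\mathcal G$ on unweighted $L^p(\mathbb R)$. For $h\ge0$, Jensen's inequality gives
$$
\int h\sum|\Phi_j*f_j|^2\le\int\sum|f_j|^2\,(\Phi_j*h)\le\int (Mh)\sum|f_j|^2 .
$$
For $p\ge2$, take the supremum over such $h$ in the unit ball of $L^{(p/2)'}$ to obtain (1). The case $p<2$ follows by duality, since each $\Phi_j$ is even.

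The second assertion follows from
$$
K_t(y,\rho)\le C\rho^c(y\vee\rho)^{-d}+C(\rho/y)^{m/p}\,G_t(y-\rho).
$$
To check this, scale to $t=1$ and put $r=y\vee\rho$. If $r\ge2$ and $|y-\rho|\le r/2$, then $\rho\ge1$ and $\frac12\le\rho/y\le2$, so the second term suffices. Otherwise $r^d(1+r)^{|c|}e^{-(y-\rho)^2/\kappa}$ is bounded. Since $(\rho\wedge1)^c\le\rho^c(1+r)^{|c|}$, the first term then suffices. ∎

**Proof of the Theorem.** Let $T(z)$ be the integral operator with kernel $k_z$. By the Proposition and Lemma 3,
$$
|T(z)f|\le C\,S(|z|)|f|\le C\,Q_{G_{|z|}}|f|\qquad(z\in\Sigma_{\pi/2-\varepsilon},\ V\in\mathcal V).\tag{7}
$$
So this family is $\mathcal R$-bounded, and in particular bounded, on $L^p_m$. The pair $(p,m)=(2,c)$ is admissible, so $T(z)=e^{-zH}$ on all of $L^2_c$. The semigroup law on $L^p_m$ follows by density.

For $f,g\in C_c$, the function
$$z\mapsto\int (T(z)f)\,\bar g\,y^m\,dy=\langle e^{-zH}f,\,y^{m-c}g\rangle$$
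is holomorphic for $\operatorname{Re}z>0$ and tends to $\int f\bar g\,y^m\,dy$ as $z\to0$. By density and the uniform bounds, $T$ is weakly holomorphic on $L^p_m$, hence holomorphic, and $T(t)\to I$ weakly as $t\downarrow0$. The subspace $\bigcup_{t>0}T(t)L^p_m$ is therefore weakly dense, hence dense. On it $T(z)\to I$ strongly, since $T(z)T(t)=T(z+t)$. Thus $T(z)=e^{-zA_V}$ is a bounded analytic $C_0$-semigroup of angle $\pi/2$. This proves (i) and the first half of (ii).

Let $\lambda\in\Sigma_{\pi-\varepsilon}$. Put $\theta=-\frac12\arg\lambda$ and $a=\operatorname{Re}(\lambda e^{i\theta})\ge|\lambda|\sin(\varepsilon/2)$. Then
$$(\lambda+A_V)^{-1}=e^{i\theta}\int_0^\infty e^{-\lambda e^{i\theta}t}\,T(te^{i\theta})\,dt .$$
By (7), with $\varepsilon/2$ in place of $\varepsilon$,
$$
|\lambda(\lambda+A_V)^{-1}f|\le C\,Q_\Phi|f|,\qquad \Phi=\int_0^\infty ae^{-at}G_t\,dt\in\mathcal G .
$$
Lemma 3 gives the second half of (ii), and Weis's theorem gives maximal regularity. ∎

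**Remark (the exponent in $S$).** The arXiv version of [1] prints $c+\alpha/2$ where we have $c-\alpha/2$. That paper derives $S$ from the case $\alpha=0$ by the substitution of Section 2, which gives $c-\alpha/2$. For $\alpha\le0$ our bound implies the printed one.

For $\alpha>0$ the printed bound fails already when $V=0$. By self-adjointness it would force $e^{-H}f(y)=O(y^\alpha)$ as $y\to0$, for $f\in L^1_{c-\alpha}\cap L^2_{c-\alpha}$. But the solution
$$u(t,y)=t^{-(c+1-\alpha)/(2-\alpha)}\exp\big(-y^{2-\alpha}/((2-\alpha)^2t)\big)$$
of $u_t=-Hu$ does not vanish at $y=0$.

## Appendix. The domain for $V=\nu y^\alpha$

Let $\alpha<2$ be arbitrary again, and keep $q=(m+1)/p$. Consider the Banach space
$$W=\{u\in W^{2,p}_{\rm loc}(0,\infty):\ u,\ y^\alpha u,\ y^{\alpha/2}u',\ y^{\alpha-1}u',\ y^\alpha u''\in L^p_m\}$$
with its natural norm. Let $\mathcal D$ be the set of functions in $C_c^\infty([0,\infty))$ that are constant near $0$.

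**Corollary** ([1, Theorem 8.5]). *Let $V=\nu y^\alpha$ with $\nu>0$, and let $\max(0,-\alpha)<q<c+1-\alpha$. Then $A=A_V$ has domain $W$, acts as $-y^\alpha B+V$, and has $\mathcal D$ as a core.*

*Proof.* The hypothesis gives $c+1>0$, so $(1+V)y^{c-\alpha}$ is integrable near $0$.

*Step 1: $D(A)\subset W$.* We use the exchange of spectral parameter and potential introduced in [1]. For $f\in C_c$, the function $u=(1+A)^{-1}f=(1+H)^{-1}f$ satisfies
$$
\int(u'\bar v'+\nu u\bar v+y^{-\alpha}u\bar v)\,y^c\,dy=\int y^{-\alpha}f\bar v\,y^c\,dy\qquad(v\in\mathcal F).\tag{8}
$$
Here $\mathcal F=\{v\in L^2_c\cap L^2_{c-\alpha}:v'\in L^2_c\}$, which is also the form domain of $H_{0,y^{-\alpha}}$. So (8) says that $u=(\nu+H_{0,y^{-\alpha}})^{-1}(y^{-\alpha}f)$. The Theorem applies to this operator on $L^p_{m+\alpha p}$, since $0<q+\alpha<c+1$. It gives
$$\|y^\alpha u\|_{L^p_m}\le C\|f\|_{L^p_m}.$$
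Hence $g=(1+V)u-f$ obeys the same bound.

Testing (8) with the cutoffs $\eta$ of Lemma 2 gives $y^cu'(y)=\int_0^yg(\rho)\rho^{c-\alpha}\,d\rho$. Therefore
$$
y^{\alpha-1}u'(y)=\int_0^1\tau^{c-\alpha}g(\tau y)\,d\tau,\qquad y^\alpha u''=g-c\,y^{\alpha-1}u' .
$$
Both are controlled in $L^p_m$ by (6).

It remains to bound $y^{\alpha/2}u'$. On $(0,1]$ we have $y^{\alpha/2}\le y^{\alpha-1}$. On each interval $I=[n^{1/\sigma},(n+1)^{1/\sigma}]$, $n\ge1$, we have $y\simeq n^{1/\sigma}$ and $|I|\simeq y^{\alpha/2}$. There we use the elementary inequality
$$|I|\,\|u'\|_{L^p(I)}\le C\big(\|u\|_{L^p(I)}+|I|^2\|u''\|_{L^p(I)}\big),$$
and sum the $p$-th powers with weights $n^{m/\sigma}$. Altogether $\|u\|_W\le C\|f\|_{L^p_m}$. By density, $D(A)\subset W$ and $A=-y^\alpha B+V$ on $D(A)$.

*Step 2: $\mathcal D\subset D(A)$.* Let $u\in\mathcal D$ and $f=(1+V)u-y^\alpha Bu$. Then $f\in L^p_m$, and (8) holds by integration by parts. Put $u_n=(1+H)^{-1}(f1_{(1/n,\infty)})$, so that $u_n\to(1+A)^{-1}f$ in $L^p_m$.

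Subtract the equations for $u$ and $u_n$, and test with $u-u_n$. Since $f=u(0)(1+V)$ near $0$, Cauchy–Schwarz gives, for large $n$,
$$
\int(1+V)|u-u_n|^2y^{c-\alpha}\,dy\le|u(0)|^2\int_0^{1/n}(1+V)y^{c-\alpha}\,dy\longrightarrow0 .
$$
Hence $u=(1+A)^{-1}f\in D(A)$.

*Step 3: $\mathcal D$ is dense in $W$.* Let $u\in W$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi(y/n)u\to u$ in $W$, because the terms containing derivatives of $\chi$ are bounded by $Cn^{\alpha/2-1}(|u|+y^{\alpha/2}|u'|)$. So we may assume that $u$ has bounded support.

Put $h_n(y)=\int_y^\infty\chi(n\rho)u'(\rho)\,d\rho$ for $n\ge2$. Then $u+h_n$ is constant near $0$, $h_n$ vanishes for $y\ge2/n$, and
$$
(y^{\alpha/2}+y^{\alpha-1})|h_n'|+y^\alpha|h_n''|\le C\,1_{(0,2/n)}\big(y^{\alpha-1}|u'|+y^\alpha|u''|\big)\longrightarrow0\quad\text{in }L^p_m .
$$
For $\beta\in\{0,\alpha\}$, the identity $h_n(y)=-y\int_1^\infty h_n'(\tau y)\,d\tau$ and (6) give
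$$(q+\beta)\|y^\beta h_n\|_{L^p_m}\le\|y^{\beta+1}h_n'\|_{L^p_m}\le\|y^{\alpha-1}h_n'\|_{L^p_m}\longrightarrow0 .$$
Thus $u+h_n\to u$ in $W$. Mollifying $u+h_n$, extended as a constant to the left, changes it only on a compact subset of $(0,\infty)$ and gives approximants in $\mathcal D$.

Finally, the norm of $W$ dominates the graph norm on $\mathcal D$, and $A$ is closed. So Steps 2 and 3 give $W\subset D(A)$. With Step 1, this shows that $D(A)=W$ and that $\mathcal D$ is a core. ∎
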